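# A short proof of the Claesson–Mansour enumeration for pairs of Babson–Steingrímsson patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Claesson and Mansour counted the permutations avoiding each of the 66 pairs of three-letter patterns with one dash. We give a short, self-contained proof. Call a pattern *rising* if its first letter is less than its last, and *falling* otherwise. The 30 pairs of like patterns are read off from one six-row table. They include all the Motzkin, involution, Catalan and Bessel cases. The 36 mixed pairs follow by direct inspection.

## 1. The theorem

The patterns of Babson and Steingrímsson [2] considered here are the twelve expressions x-yz and xy-z, where xyz is a permutation of 123. An *occurrence* of such a pattern in a word is a three-letter subsequence in the same relative order as xyz, in which the two letters not separated by the dash are adjacent.

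Let $s_n=s_n(p,q)$ count the permutations of $[n]=\{1,\dots,n\}$ with no occurrence of $p$ or $q$. Thus $s_0=s_1=1$. The *symmetries* are reversal, complementation and their composite. They act on permutations and on patterns, and they preserve $s_n$.

The answers involve the following sequences.

- $M_n$ counts Motzkin paths of length $n$. These have steps $+1,0,-1$, start and end at height $0$, and never go below it.
- $C_n$ counts Dyck paths of length $2n$, that is, Motzkin paths without level steps.
- $I_n$ counts involutions of $[n]$.
- The Bessel number $B_n^*$ counts *non-overlapping* partitions of $[n]$. These have no two blocks $X,Y$ with $\min X<\min Y<\max X<\max Y$. Put $B^*(x)=\sum_{n\ge0}B_n^*x^n$.
- The numbers $a_n$ and $b_n$ are defined by
$$\sum_{n\ge0}a_nx^n=\frac1{1-x-x^2B^*(x)},\qquad b_0=b_1=1,\quad b_{n+2}=b_{n+1}+\sum_{k=0}^n\binom nk b_k .$$

**Theorem** (Claesson–Mansour [6]). *For $n\ge2$, the numbers $s_n(p,q)$ are as follows. The 66 pairs form 21 symmetry classes and give exactly 10 different sequences.*

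| pair, up to symmetry | number of pairs | $s_n$ | $s_5$ |
|---|---|---|---|
| {1-23, 32-1} | 2 | $2,4,6,6$ for $n=2,3,4,5$, then $0$ | 6 |
| {1-23, 3-21} | 2 | $2(n-1)$ | 8 |
| {1-23, 2-31} | 4 | $\binom n2+1$ | 11 |
| {1-23, 13-2}, {1-23, 21-3} | 8 | $M_n$ | 21 |
| {1-32, 21-3} | 2 | $a_n$ | 22 |
| {1-23, 3-12} | 4 | $b_n$ | 23 |
| {1-23, 1-32} | 4 | $I_n$ | 26 |
| {1-32, 13-2} | 4 | $C_n$ | 42 |
| {1-23, 12-3} | 2 | $B_n^*$ | 43 |
| every other pair | 34 | $2^{n-1}$ | 16 |

### Previous proofs

The only proof of the whole table that I know is the original one [6]. It treats the 21 symmetry classes one at a time and imports seven of them.

- Three come from Claesson [5], where each has its own bijective proof. The Bessel case takes two bijections, through "monotone partitions".
- Three are reduced to results of Simion and Schmidt [13].
- One is reduced to the Catalan enumeration of 132-avoiding permutations.

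In addition, the case $a_n$ goes through "strongly monotone partitions" and a continued fraction obtained from the theory in [10, 12]. The second Motzkin class uses a further recursive map.

Later papers revisit individual rows. Elizalde [8] refines several of them by generating trees and the kernel method. Elizalde and Mansour [9] give another bijection for {1-23, 13-2}. Barnabei, Bonetti, Castronuovo and Silimbani [3] study {1-23, 1-32} by labelled Motzkin paths. Baxter and Pudwell [4] give a computer search for recurrences for patterns with dashes.

### What is new

The theorem is not new, but the proof is simpler. Its new ingredients are the split into rising and falling patterns and the Lemma of Section 2. The Lemma says that, in one fixed encoding of permutations, avoiding a rising pattern restricts each step in one of four ways: *first*, *last*, *any* or *none*. Avoiding two rising patterns then amounts to intersecting two rows of a table.

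This one lemma replaces the separate constructions for $M_n$ (twice), $I_n$, $C_n$, $B_n^*$ and $a_n$. Monotone partitions, strongly monotone partitions, continued fractions and the results on classical patterns are no longer needed. No result is quoted in the proof.

The tools are classical. The encoding is that of Françon and Viennot [12], also called the insertion encoding [1], and we derive it in a few lines. Its connection with the patterns 2-31 and 31-2 is well known [7]. The path descriptions of involutions and non-overlapping partitions go back to Flajolet [10] and Flajolet–Schott [11]. Section 3.2 splits a permutation at its least letter, as [6] does, and several of the short arguments there are essentially those of [6].

### The split

The rising patterns are
$$\text{1-23},\quad \text{1-32},\quad \text{13-2},\quad \text{12-3},\quad \text{21-3},\quad \text{2-13}.$$
Reversal and complementation each exchange rising and falling patterns. So it suffices to treat two rising patterns (Section 2), and one rising with one falling pattern (Section 3).

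## 2. Two rising patterns

### 2.1 The encoding

Pad a permutation $\pi$ of $[n]$ to the word $(n+1)\,\pi\,0$. A rising pattern neither begins with 3 nor ends with 1, so **padding creates no occurrence of a rising pattern**. This is the reason for the split.

For $0\le v\le n$, form $w_v$ from the padded word by replacing each maximal segment of letters greater than $v$ by a *gap* $\square$. For $\pi=2413$ the words $w_0,\dots,w_4$ are
$$\square0,\qquad \square1\square0,\qquad \square2\square1\square0,\qquad \square2\square130,\qquad \square24130 .$$
The word $w_v$ arises from $w_{v-1}$ by applying one of four *moves* to one gap:
$$U:\ \square\to\square v\square,\qquad L:\ \square\to\square v,\qquad R:\ \square\to v\square,\qquad D:\ \square\to v .$$
The leftmost gap begins with $n+1$, so $R$ and $D$ are never applied to it. Call all other applications *legal*.

Conversely, take any $n$ legal moves that start from $\square0$ and end with a single gap. They produce $\square\pi0$ for some permutation $\pi$. Undoing the moves one at a time shows that the intermediate words are the $w_v$ of $\pi$. So permutations of $[n]$ correspond bijectively to these sequences of moves.

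The *height* $h$ of a word is its number of gaps minus one. The heights trace a Motzkin path, in which $U$ is an up step, $D$ is a down step, and $L,R$ are level steps. From height $h$, the moves $U,L$ each have $h+1$ legal gaps, and $R,D$ each have $h$.

### 2.2 The lemma

**Lemma.** *A permutation avoids a rising pattern $p$ if and only if all its moves obey row $p$ below. "First" and "last" mean that the move must use the leftmost, respectively rightmost, gap that is legal for it. "Any" is no restriction, and "none" forbids the move.*

| $p$ | $U:\ \square v\square$ | $L:\ \square v$ | $R:\ v\square$ | $D:\ v$ |
|---|---|---|---|---|
| 1-23 | first | any | none | any |
| 1-32 | first | first | any | any |
| 13-2 | first | first | first | first |
| 12-3 | any | any | none | last |
| 21-3 | any | last | any | last |
| 2-13 | last | last | last | last |

*Proof.* We decide, for each $v$, whether $v$ plays the role of 2 in an occurrence of $p$. In $w_v$, the numbers other than $v$ are exactly the smaller letters, and the gaps stand for the larger letters. So this happens exactly when $w_v$ contains $p$, with 1 read as "a smaller number", 2 as $v$, and 3 as $\square$.

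Write $w_{v-1}=A\square B$, displaying the gap that is used. The word $A$ is empty, or begins with a gap and ends with a number. It is nonempty for $R$ and $D$. The word $B$ begins with a number, and no two gaps are adjacent. Hence $v$ is the 2 of an occurrence of

- 1-23 iff a gap directly follows $v$ (move $U$ or $R$) and $A$ is nonempty;
- 1-32 iff a gap directly precedes $v$ (move $U$ or $L$) and $A$ is nonempty;
- 13-2 iff at least two gaps lie to the left of $v$, that is, the move does not use its first legal gap;
- 12-3 iff the move is $R$, or the move is $D$ and $B$ contains a gap;
- 21-3 iff a number directly follows $v$ (move $L$ or $D$) and $B$ contains a gap;
- 2-13 iff $B$ contains a gap.

The six rows are the negations of these six conditions. ∎

### 2.3 Intersecting two rows

Reverse-complement exchanges rows $i$ and $i+3$ of the Lemma. So we need only the three pairs among rows $1,2,3$ and the six pairs of rows $\{i,j+3\}$ with $1\le i\le j\le3$.

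The next table gives the number of ways to make each move from height $h$ while obeying both rows. Note that "first" and "last" are compatible only when there is exactly one legal gap. A bracket $[\,\cdot\,]$ is $1$ if its condition holds and $0$ otherwise.

| | pair | $U$ | $L$ | $R$ | $D$ (for $h\ge1$) |
|---|---|---|---|---|---|
| (a) | {1-23, 13-2} and {1-23, 21-3} | $1$ | $1$ | $0$ | $1$ |
| (b) | {1-23, 1-32} | $1$ | $1$ | $0$ | $h$ |
| (c) | {1-32, 13-2} | $1$ | $1$ | $[h>0]$ | $1$ |
| (d) | {1-23, 12-3} | $1$ | $h+1$ | $0$ | $1$ |
| (e) | {1-32, 21-3} | $1$ | $[h=0]$ | $h$ | $1$ |
| (f) | {1-23, 2-13} | $[h=0]$ | $1$ | $0$ | $1$ |
| (f) | {1-32, 2-13} | $[h=0]$ | $[h=0]$ | $[h>0]$ | $1$ |
| (f) | {13-2, 2-13} | $[h=0]$ | $[h=0]$ | $[h=1]$ | $[h=1]$ |

Thus $s_n$ counts Motzkin paths of length $n$ whose steps have these multiplicities.

**(a)** Each path is counted once, so $s_n=M_n$.

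**(b)** Scan an involution from $1$ to $n$. Each point opens a 2-cycle, is fixed, or closes one of the $h$ open 2-cycles. So $s_n=I_n$.

**(c)** Replace $U,L,R,D$ by the step pairs $++$, $+-$, $-+$, $--$. As $R$ is excluded exactly at height $0$, this is a bijection onto the Dyck paths of length $2n$. So $s_n=C_n$.

**(d)** A partition is non-overlapping exactly when the intervals $[\min X,\max X]$ of its non-singleton blocks are pairwise nested or disjoint. By matching parentheses, such systems of intervals correspond to Motzkin paths: left ends are up steps, right ends are down steps, and other points are level steps. A level point at height $h$ lies inside $h$ intervals. It may join any of those $h$ blocks or be a singleton, which gives $h+1$ choices. So $s_n=B_n^*$.

**(e)** Cut the path at its returns to height $0$. Each piece is either a single level step, or an up step and a down step enclosing a path raised by one. A level step at height $h\ge1$ has multiplicity $h=(h-1)+1$, so the enclosed path is counted exactly as in (d). The pieces therefore have generating function $x+x^2B^*(x)$, and $s_n=a_n$.

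**(f)** The path stays at heights $0$ and $1$. At either height there is exactly one way to stay and one way to switch. The first $n-1$ steps are free and the last is forced, so $s_n=2^{n-1}$.

## 3. One rising and one falling pattern

Call a pattern *monotone* if it reads 123 or 321 without its dash. An *ascent* or *descent* is a pair of adjacent letters that increases or decreases, respectively.

### 3.1 Neither pattern is monotone

All sixteen such pairs give $2^{n-1}$. After reverse-complementing if necessary, the rising pattern $p$ is 1-32 or 13-2. Let $q$ be the falling pattern.

**Suppose $q$ is 2-31 or 23-1.** Three adjacent letters with the largest in the middle form an occurrence of $p$ or $q$. So an avoider decreases to $1$ and then increases. Conversely, such a permutation has no three-letter subsequence with the largest letter in the middle, so it avoids both. It is determined by the set of letters before $1$, so $s_n=2^{n-1}$.

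**Suppose $q$ is 3-12 or 31-2.** An occurrence of $p$ or $q$ ends at a letter $v$ that has both a smaller and a larger letter to its left. Conversely, given such a $v$, mark each earlier letter 1 if it is smaller than $v$ and 3 if it is larger. The marked prefix ends in $13\cdots3\,v$ or in $31\cdots1\,v$. The first contains both 13-2 and 1-32, and the second contains both 31-2 and 3-12.

So the avoiders are the permutations in which each letter after the first is a new minimum or a new maximum. Again $s_n=2^{n-1}$.

### 3.2 One pattern is monotone

The four monotone patterns are symmetric to one another, so we may take $p=$ 1-23 and $q$ falling.

Write $\pi=\sigma\,1\,\tau$. An ascent in $\tau$ would form 1-23 with the letter $1$, so we assume that **$\tau$ is decreasing**. The only possible ascent outside $\sigma$ then starts at $1$. Hence $\pi$ avoids 1-23 if and only if $\sigma$ does. It remains to impose each of the six falling patterns.

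**$q=$ 23-1.** Any ascent in $\sigma$ forms $q$ with the letter $1$, and an ascent starting at $1$ cannot serve as 23. So the condition is that $\sigma$ decreases. Choosing its letters gives $s_n=2^{n-1}$.

**$q=$ 32-1.** Any descent in $\sigma$ forms $q$ with the letter $1$. So $\pi$ avoids $q$ exactly when $\sigma$ increases and $|\tau|\le2$. It then avoids 1-23 exactly when $|\sigma|\le2$. Hence $s_n=0$ for $n\ge6$. Choosing the letters of $\sigma$ gives $2,4,6,6$ for $n=2,3,4,5$.

**$q=$ 2-31.** If $ab$ is an ascent in $\sigma$, then some descent on the way from $b$ to $1$ jumps over the value $a$, forming $q$. So $\sigma$ must decrease. Then only a descent of $\tau$ can serve as 31. It does so exactly when it skips a value, since that value lies in $\sigma$. Thus the letters of $\tau$ form an arbitrary interval of $\{2,\dots,n\}$, possibly empty, and $s_n=\binom n2+1$.

**$q=$ 31-2.** If a letter $a$ of $\sigma$ exceeds a letter $b$ of $\tau$, then some descent on the way from $a$ to $1$ jumps over $b$, forming $q$. So $\tau$ must consist of the largest letters. Then no descent jumps over a letter of $1\tau$, so $\pi$ avoids $q$ if and only if $\sigma$ does. Hence $s_n=s_0+\dots+s_{n-1}$ for $n\ge 1$, which gives $s_n=2^{n-1}$.

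**$q=$ 3-12.** The ascent from $1$ to the first letter of $\tau$ serves as 12 exactly when that letter is not $n$. So the condition is that $\sigma$ avoids $q$, and that $\tau$ is empty or begins with $n$. In the latter case choose the $k$ letters of $\sigma$ from $\{2,\dots,n-1\}$. For $n\ge2$ this gives
$$s_n=s_{n-1}+\sum_{k=0}^{n-2}\binom{n-2}{k}s_k,$$
so $s_n=b_n$.

**$q=$ 3-21.** Avoiding $q$ means that every descent starts at a letter larger than all earlier letters. Call a word *good* if it avoids $p$ and $q$ and is empty or ends with its largest letter. Then $\pi$ avoids both patterns exactly when $\sigma$ is good and $\tau$ is empty, a single letter, or $n$ followed by a single letter.

In particular, the good words with at least two letters are exactly the words $\sigma'\cdot\min\cdot\max$ with $\sigma'$ good. By induction, every set of letters has exactly one good arrangement. Counting the choices of $\tau$ gives $s_n=1+(n-1)+(n-2)=2(n-1)$.

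## 4. Completion of the proof

Sections 2 and 3 cover every pair, and each pair not symmetric to one named in the theorem gave $2^{n-1}$.

Each of the three nontrivial symmetries is an involution that moves all twelve patterns. A pair therefore has an orbit of size 2 if its members are symmetric to each other, and of size 4 otherwise. This gives the second column of the theorem. There are $3\cdot6=18$ pairs of the first kind, so there are $18/2+48/4=21$ symmetry classes. Finally, the ten sequences are distinct because their values at $n=5$ are. ∎

**Remark.** Row (a) gives an explicit bijection between the avoiders of {1-23, 21-3} and those of {1-23, 13-2}: keep the Motzkin path. This also repairs a step in the arXiv version of [6]. The map given there for class 5b deletes $n$ and recurses. But 2413 avoids {1-23, 21-3} while 213 does not, so that recursion is not always defined.
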